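# Time scale synchronization of chaotic oscillators forces lag synchronization at fine resolution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two oscillators are synchronized on a time scale if the difference of their Morlet wavelet phases on that scale is bounded. We prove that this property is rigid for signals generated by a mixing chaotic set. Locking on an unbounded set of scales, or at a single frequency with arbitrarily fine resolution, forces the exact relation $x_2(t)=g\,x_1(t+\tau)+d$. If this relation fails, no frequency in a given bounded band remains locked once the resolution is fine enough. Locking on a bounded range of scales does not force the relation. The result is applied to a drive–response system and to coupled Rössler systems.

## 1. Introduction

Coupled chaotic oscillators can adjust to each other in several ways. Their states coincide under complete synchronization [1] and coincide after a time shift under lag synchronization (LS) [2]. Under generalized synchronization (GS) the response is a function of the drive [3]. Under phase synchronization (PS) only the phases are locked [4].

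Hramov and Koronovskii [5,6] proposed one description for all these regimes. They assigned a phase $\phi(t)$ to each time scale $s$ of the continuous wavelet transform and called the scale synchronized if

$$|\phi_1(t)-\phi_2(t)|<\mathrm{const}. \tag{1}$$

Their computations showed a range of synchronized scales under PS and GS, which widens as the coupling grows. They argued that LS locks every scale and concluded that the number of locked scales determines the regime. In particular, locking of all scales is taken in [6] to signify LS. That paper also measures synchronization by the fraction $\rho$ of the wavelet energy carried by the locked scales.

Later work treated the locking of Fourier components [7], the dependence of the locking threshold on the resolution of the wavelet [8], and phase slips at the edge of the locked range [9]. Postnikov [10] interpreted (1) as synchronization of smoothed signals. To our knowledge, the passage from locked scales to LS has rested on numerical evidence alone. It is not obvious, since (1) ignores amplitudes and allows any bounded distortion of the phases. For periodic signals it is false: $\cos t$ and its image under any invertible linear filter are locked, and small added harmonics are invisible on long scales.

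In this paper we prove that passage for chaotic signals, under hypotheses much weaker than the locking of all scales. One frequency is enough if the resolution can be refined. The proof writes a binary sequence into the symbolic dynamics, as in communication with chaos [11]. The sequence is chosen by one-bit sigma–delta quantization [12,13], so that the wavelet sees a prescribed sum of three harmonics. Special orbits were used as obstructions to phase locking in [14].

Section 2 defines the wavelet phases and Section 3 states the result. Section 4 constructs trajectories with a prescribed wavelet transform, and Section 5 uses them to unlock the phases. Section 6 completes the proof. Sections 7 and 8 treat the examples, and Section 9 concludes.

## 2. Continuous wavelet transform

For a bounded real signal $x(t)$ put $W=x*\psi$, where

$$\psi(t)=\big(e^{i\nu t}-e^{-\Omega^2/2}\big)G(t),\qquad G(t)=\frac{e^{-t^2/2s^2}}{\sqrt{2\pi}\,s},\qquad \nu=\frac{\Omega}{s}. \tag{2}$$

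Here $s>0$ is the time scale, $\nu$ is the analysed frequency, and $\Omega>0$ sets the frequency resolution. Up to a positive factor, this is the transform of [5], where $\Omega=2\pi$, with the usual correction that gives the wavelet zero mean. The correction is about $3\cdot10^{-9}$ for $\Omega=2\pi$. We discuss its role in Section 7.

The transform multiplies $e^{i\omega t}$ by

$$m(\omega)=e^{-s^2(\omega-\nu)^2/2}-e^{-s^2(\omega^2+\nu^2)/2}=e^{-s^2(\omega-\nu)^2/2}\big(1-e^{-\Omega s\omega}\big). \tag{3}$$

The only real zero of $m$ is $\omega=0$. Treating the two signs of $\omega$ separately, one finds

$$|m(\omega)|\le e^{-s^2(\omega-\nu)^2/4},\qquad m(-\omega)=-e^{-\Omega s\omega}m(\omega). \tag{4}$$

The function $W(t)$ is entire. If $W\not\equiv0$, its phase is defined up to a constant by $\dot\phi=\operatorname{Im}(\dot W/W)$, an expression that extends continuously through the real zeros of $W$. The scale $s$ is *synchronized* for two signals if (1) holds for $t\ge0$. The loss of locking proved below occurs on intervals free of zeros, so it does not depend on how the phase is continued through them.

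## 3. Synchronized time scales on a chaotic set

Let the coupled system be $\dot{\mathbf r}=\mathbf F(\mathbf r)$ in $\mathbb R^D$, with $\mathbf F$ of class $C^2$ and flow $\Phi^t$. We cut off $\mathbf F$ outside a ball containing the motions of interest, so that all trajectories are bounded. The signals $x_1,x_2$ are Lipschitz functions of $\mathbf r$, for example coordinates of the two oscillators.

Let $\mathbf p(t)$ be a hyperbolic periodic orbit of period $T$ in an open set $U$. A *pulse* is a transverse homoclinic orbit of $\mathbf p$ lying in $U$. We assume that pulses exist and denote the closure of their union by $\Lambda$. Every transitive hyperbolic attractor that is not a single orbit, every horseshoe and every nontrivial homoclinic class has this form. The set $\Lambda$ need not be hyperbolic as a whole.

The orbit $\mathbf p$ may be replaced, without changing $\Lambda$, by any periodic orbit homoclinically related to it in $U$, that is, joined to it in both directions by transverse orbits in $U$. We assume:

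**(M)** The periods of these orbits are not all integer multiples of one positive number.

Two incommensurate periods suffice. For hyperbolic attractors and horseshoes, (M) is equivalent to topological mixing. See [15] for these standard facts.

Condition (1) cannot detect the gain or the offset of a signal. We therefore say that the signals are *lag synchronized on $\Lambda$* if there are real constants $g\ne0$, $\tau$, $d$ such that

$$x_2(t)=g\,x_1(t+\tau)+d \tag{5}$$

along every trajectory in $\Lambda$.

**Theorem.** *Assume (M), and let neither signal be constant on $\Lambda$.*

*(a) Suppose that (5) fails. For any $\Omega_->0$ and $\nu_+>0$ there is $s_*$ with the following property. Whenever*

$$s\ge s_*,\qquad \Omega_-\le\Omega\le\nu_+s,$$

*there is a trajectory in $\Lambda$ along which $W_1,W_2$ never vanish and*

$$|\phi_1(t)-\phi_2(t)|\ge \frac{t}{2s}-\mathrm{const},\qquad t\ge0. \tag{6}$$

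*The scale $s$ is then not synchronized on any trajectory whose forward limit set contains $\Lambda$.*

*(b) Suppose that (5) holds and that $x_1$ is not constant along any trajectory in $\Lambda$. Then, for every $\Omega$, all scales are synchronized on every trajectory in $\Lambda$.*

For a hyperbolic attractor, the last sentence of (a) covers Lebesgue almost every initial condition in the basin [15].

**Corollary.** *Assume (M), let $x_2$ be nonconstant on $\Lambda$, and let $x_1$ be nonconstant along each trajectory in $\Lambda$. For a trajectory in $\Lambda$ that is dense in forward time, the following are equivalent:*

1. *The signals are lag synchronized on $\Lambda$.*
2. *All scales are synchronized for every $\Omega$.*
3. *For one value of $\Omega$, the set of synchronized scales is unbounded.*
4. *For one frequency $\nu>0$, the scale $\Omega/\nu$ is synchronized for arbitrarily large values of $\Omega$.*

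*Moreover, the measure $\rho$, computed over any fixed bounded band of frequencies, equals $1$ for every $\Omega$ if these conditions hold. Otherwise it equals $0$ for all sufficiently large $\Omega$.*

Indeed, (b) gives $1\Rightarrow2$, condition 2 contains 3 and 4, and each of these implies 1 by (a). For the last assertion, apply (a) with $\Omega_-=1$. If $\Omega\ge\max(1,\nu_+s_*)$, then every frequency $\nu\le\nu_+$ corresponds to a scale $s\ge s_*$.

## 4. Trajectories with a prescribed wavelet transform

Below, $C$ denotes constants independent of $s$ and $t$. After a choice of time origin, a pulse $\mathbf q$ satisfies

$$|\mathbf q(t)-\mathbf p(t)|\le Ce^{\kappa t}\quad(t\le0),\qquad |\mathbf q(t)-\mathbf p(t-\Delta)|\le Ce^{-\kappa t}\quad(t\ge0),$$

for some $\kappa>0$ and some real $\Delta$. Delaying the pulse by one period changes the signals by

$$Y_j(t)=x_j(\mathbf q(t-T))-x_j(\mathbf q(t)),\qquad j=1,2. \tag{7}$$

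Since $|Y_j(t)|\le Ce^{-\kappa|t|}$, the transforms $\hat Y_j(\omega)=\int Y_j(t)e^{-i\omega t}dt$ are analytic for $|\operatorname{Im}\omega|<\kappa$ and bounded on the real axis.

The union $K$ of $\mathbf p$ and finitely many pulses is a compact hyperbolic set. We use the Lipschitz shadowing theorem [16, §1.5] in the following form. Let $\xi:\mathbb R\to K$ consist of trajectory arcs of duration at least $2$, with jumps of size at most $\delta$. If $\delta$ is small enough, there are a point $\mathbf r_*$ and an increasing time change $\theta$, with $\theta(0)=0$, such that

$$|\Phi^{\theta(t)}\mathbf r_*-\xi(t)|\le C\delta,\qquad |\theta(t)-\theta(t')-(t-t')|\le C\delta|t-t'|. \tag{8}$$

The constant depends only on $K$ and the flow.

If $\xi$ follows pulses and has finitely many jumps, the shadowing trajectory is itself a pulse. It stays near $\mathbf p$ for large $|t|$, so it is homoclinic. It is transverse because invariant sets close to $K$ are hyperbolic. If there are infinitely many jumps, truncation and passage to a limit give a point $\mathbf r_*\in\Lambda$ satisfying (8).

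In this section and the next, $(s,\Omega)$ runs through a sequence such that

$$s\to\infty,\qquad \Omega\ge\Omega_-,\qquad \nu\to\nu_0,\qquad\text{where }\nu_0=0\ \text{ or }\ \nu_0T\notin\pi\mathbb Z. \tag{9}$$

We put $L=s^{1/20}$.

**Lemma 1.** *Fix a pulse. For large $s$ there is $u\in[s^{1/3},4s^{1/3}]$ with the following property. Let $\omega_{-1},\omega_0,\omega_1\in[\nu,\nu+3L/s]$, and let $\alpha_k$ be complex numbers with $\sum_k|\alpha_k|\le1/2$. Then there are a trajectory in $\Lambda$ and a time change $\theta$, with $t/2\le\theta(t)\le2t$ for $t\ge0$, such that*

$$4u\,W_j(\theta(t))=\sum_{k=-1}^{1}\Big[\alpha_k\hat Y_j(\omega_k)m(\omega_k)e^{i\omega_kt}+\bar\alpha_k\hat Y_j(-\omega_k)m(-\omega_k)e^{-i\omega_kt}\Big]+O\big(e^{-s^{1/8}}\big) \tag{10}$$

*for $j=1,2$, uniformly in $t$, $\omega_k$ and $\alpha_k$.*

*Proof. Step 1: spacing of the pulses.* We choose $u\in\Delta+T\mathbb Z$ in the stated interval so that

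$$|\nu u-\pi n|\ge c_0\qquad\text{for all integers }n\ne0, \tag{11}$$

with $c_0>0$ independent of $s$. If $\nu_0T\notin\pi\mathbb Z$, one of any two consecutive candidates works. If $\nu_0=0$ and $\nu s^{1/3}\le\pi/2$, the smallest candidate works. In the remaining case, $\nu u$ crosses an interval longer than $3\pi/2$ in steps $\nu T\to0$, so some candidate is near an odd multiple of $\pi/2$.

*Step 2: a train of pulses.* Given signs $b_n=\pm1$, $n\in\mathbb Z$, set

$$\xi(t)=\mathbf q\Big(t-nu-\tfrac{1+b_n}{2}T\Big),\qquad -\frac u2\le t-nu<\frac u2 .$$

Because $u\in\Delta+T\mathbb Z$, the jumps are at most $\delta=Ce^{-\kappa u/2}$. By (7),

$$x_j(\xi(t))=B_j(t)+\frac12\sum_n b_nY_j(t-nu)+O(\delta),$$

where $B_j$ is $u$-periodic and bounded uniformly in $s$.

The transform annihilates the mean of $B_j$. By (11), its other harmonics are at distance at least $c_0/u$ from $\nu$, and they are spaced $2\pi/u$ apart. Hence (4) gives $B_j*\psi=O(e^{-s})$.

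For the shadowing trajectory, (8) gives

$$|\Phi^{\theta(t)-t'}\mathbf r_*-\xi(t-t')|\le C\delta(1+|t'|).$$

Integrating against $\psi(t')$, we obtain

$$W_j(\theta(t))=\frac12\sum_nb_n\,(Y_j*\psi)(t-nu)+O(s\delta+e^{-s}). \tag{12}$$

*Step 3: choice of the signs.* We want the signs to imitate the sequence

$$a_n=\operatorname{Re}\sum_k\alpha_ke^{i\omega_knu},\qquad |a_n|\le\tfrac12 .$$

We use Güntürk's quantizer [13], with its delays dilated so that the error is suppressed near the frequency $\nu$. Let $N=\lfloor s^{1/7}\rfloor$. For $\mu=0,\dots,N-1$ put

$$y_\mu=1+16\mu^2,\qquad \lambda_\mu=\prod_{\mu'\ne\mu}\frac{y_{\mu'}}{y_{\mu'}-y_\mu}.$$

These are the Lagrange weights for extrapolation from the nodes $y_\mu$ to $0$. With

$$P=\prod_{n\ge1}\Big(1+\frac1{16n^2}\Big)=\frac{\sinh(\pi/4)}{\pi/4}<1.11,$$

we have $|\lambda_0|\le P$ and, for $\mu\ge1$,

$$|\lambda_\mu|\le\frac{P}{16\mu^2}\cdot\frac{2\,((N-1)!)^2}{(N-1-\mu)!\,(N-1+\mu)!}\le\frac{P}{8\mu^2}.$$

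Thus $\sum_\mu|\lambda_\mu|\le P(1+\pi^2/48)<3/2$.

By Dirichlet's approximation theorem there is an integer $1\le M\le s^{1/3}$ such that $\nu uM\equiv\vartheta\pmod{2\pi}$ with $|\vartheta|\le2\pi s^{-1/3}$. Consider the recursion

$$w_n=a_n+\sum_\mu\lambda_\mu v_{n-My_\mu},\qquad b_n=\operatorname{sign}w_n,\qquad v_n=w_n-b_n,$$

with $\operatorname{sign}0=1$. If the earlier values of $v$ lie in $[-1,1]$, then $|w_n|\le2$, and so $|v_n|\le1$. Start from zero values of $v$ at increasingly early times and take a diagonal limit. This gives two-sided sequences with

$$b_n=\pm1,\qquad |v_n|\le1,\qquad a_n-b_n=v_n-\sum_\mu\lambda_\mu v_{n-My_\mu}.$$

Put $\tilde\psi(t)=\psi(t)-\sum_\mu\lambda_\mu\psi(t-y_\mu Mu)$. Since $\sum_n|Y_j(t-nu)|\le C$,

$$\Big|\sum_n(a_n-b_n)(Y_j*\psi)(t-nu)\Big|=\Big|\sum_nv_n(Y_j*\tilde\psi)(t-nu)\Big|\le C\|\tilde\psi\|_{L^1}. \tag{13}$$

To estimate this norm, let $f_t(y)=e^{-i\vartheta y}G(t-yMu)$, which is entire in $y$. The first term of (2) contributes to $\tilde\psi(t)$ the quantity

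$$e^{i\nu t}\Big[f_t(0)-\sum_\mu\lambda_\mu f_t(y_\mu)\Big].$$

The bracket is an interpolation error. By the Hermite–Genocchi formula, it equals $\pm y_0\cdots y_{N-1}$ times an average of $f_t^{(N)}(y)/N!$ over real $y$, with a weight independent of $t$.

For $|\operatorname{Im}y|\le R:=s^{1/3}/8$ we have

$$\int|f_t(y)|\,dt\le\exp\Big(|\vartheta|R+\frac{(MuR)^2}{2s^2}\Big)\le e^{\pi/4+1/8}<3 .$$

Cauchy's formula on circles of radius $R$, together with $y_\mu\le16N^2$, bounds the $L^1$ norm of the bracket by $3(16N^2/R)^N$. The second term of (2) is treated in the same way with $\vartheta=0$. As $N^2/R\to0$, we obtain $\|\tilde\psi\|_{L^1}\le6e^{-N}$ for large $s$.

*Step 4: summation.* By (13) we may replace $b_n$ by $a_n$ in (12), with an error $O(e^{-N})$. The Poisson formula gives

$$\sum_ne^{i\omega nu}(Y_j*\psi)(t-nu)=\frac1u\sum_n(\hat Y_jm)\Big(\omega+\frac{2\pi n}{u}\Big)e^{i(\omega+2\pi n/u)t}.$$

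Take $\omega=\pm\omega_k$. By (11) and $Lu/s\to0$, every frequency on the right with $n\ne0$ is at distance at least $c_0/u$ from $\nu$ (we may assume $c_0\le1$). By (4), these terms sum to $O(e^{-s})$. The terms with $n=0$ give the sum in (10). All errors remain $O(e^{-s^{1/8}})$ after multiplication by $4u$. ∎

## 5. Loss of phase locking

We now choose the three harmonics so that the two transforms rotate at different rates.

**Lemma 2.** *Let a pulse have $Y_1\not\equiv0$ and $Y_2\not\equiv0$. Suppose that there are no real $g,\tau$ with*

$$Y_2(t)=g\,Y_1(t+\tau)\qquad\text{for all }t. \tag{14}$$

*Then, for all large $s$ in a sequence (9), some trajectory in $\Lambda$ has nonvanishing $W_1,W_2$ and satisfies (6).*

*Proof.* The ratio $H=\hat Y_2/\hat Y_1$ is meromorphic near the real axis. For real $\omega$ put

$$D_1=\operatorname{Re}\frac{H'}{H},\qquad D_2=\operatorname{Im}\Big(\frac{H'}{H}\Big)'.$$

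Both are restrictions of meromorphic functions, and $D_1$ has at most simple poles. If both vanished identically, we would have $H=ge^{i\tau\omega}$ with real $\tau$. The symmetry $H(-\omega)=\overline{H(\omega)}$ would make $g$ real, giving (14). So at least one of them is not identically zero.

Choose $\omega_0\in\{\nu+L/s,\ \nu+2L/s\}$ with $|\omega_0-\nu_0|\ge L/(2s)$. Put $\omega_{\pm1}=\omega_0\pm1/s$ and $I=[\omega_{-1},\omega_1]$. The interval $I$ approaches $\nu_0$ but stays at distance at least $L/(3s)$ from it.

A nonzero meromorphic function behaves near $\nu_0$ like a multiple of a power of $\omega-\nu_0$. Hence there is a fixed $J$ such that each of $\hat Y_1,\hat Y_2,D_1,D_2$ that is not identically zero has modulus between $s^{-J}$ and $s^J$ on $I$.

For numbers $|\beta_k|\le2$ to be chosen, take

$$\alpha_k=\frac{e^{-3L^2}\beta_k}{\hat Y_1(\omega_k)\,m(\omega_k)}.$$

We have $\Omega s\omega_k\ge\Omega_-(L-1)$. So (3) gives $m(\omega_k)\ge\frac12e^{-(2L+1)^2/2}$ for large $s$. Thus $\alpha_k\to0$, and Lemma 1 applies.

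By (4), each negative-frequency term in (10) is smaller than its partner by a factor of at most $e^{-\Omega_-(L-1)}$. Also $3L^2=3s^{1/10}=o(s^{1/8})$. With $\eta=t/s$ and $h_k=H(\omega_k)/H(\omega_0)$, we therefore obtain

$$\begin{aligned}
4u\,e^{3L^2-i\omega_0t}\,W_1(\theta(t))&=\Gamma_1(\eta)+O(s^{-\infty}),&\qquad \Gamma_1(\eta)&=\sum_k\beta_ke^{ik\eta},\\
\frac{4u\,e^{3L^2-i\omega_0t}}{H(\omega_0)}\,W_2(\theta(t))&=\Gamma_2(\eta)+O(s^{-\infty}),&\qquad \Gamma_2(\eta)&=\sum_k\beta_kh_ke^{ik\eta}.
\end{aligned}\tag{15}$$

Here $O(s^{-\infty})$ is smaller than every power of $1/s$, uniformly in $t$.

It suffices to make one of the closed curves $\Gamma_1,\Gamma_2$ wind once around the origin and the other not at all, with both at distance at least a fixed power of $1/s$ from it. Then (15) shows that $W_1,W_2$ never vanish and that

$$\phi_1(\theta(t))-\phi_2(\theta(t))=\pm t/s+O(1),$$

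which implies (6).

*Case 1: $D_1\not\equiv0$.* The mean value theorem gives $\log|h_1|=D_1(\omega')/s$ for some $\omega'\in I$. Since the poles of $D_1$ are simple,

$$s^{-J-1}\le\big|\log|h_1|\big|\le C/L .$$

Take $\beta_{-1}=0$, $\beta_0=1$ and $\beta_1=|h_1|^{-1/2}$. The curves are circles centred at $1$, of radii $|h_1|^{-1/2}$ and $|h_1|^{1/2}$. Exactly one surrounds the origin, and both are at distance at least $s^{-J-1}/4$ from it.

*Case 2: $D_1\equiv0$ and $D_2\not\equiv0$.* Now $|H|$ is constant on the real axis, and $\gamma=\arg H$ is real analytic with $\gamma''=D_2$. We can write $h_{\pm1}=e^{i(\chi\pm\sigma)}$, with $\sigma$ real and

$$\chi=\frac{\gamma(\omega_1)+\gamma(\omega_{-1})-2\gamma(\omega_0)}2=\frac{D_2(\omega')}{2s^2},\qquad \omega'\in I.$$

Hence $\frac12s^{-J-2}\le|\chi|\le Cs^{-2}$. Take

$$\beta_1=\tfrac32,\qquad\beta_{-1}=\tfrac12,\qquad\beta_0=-\zeta e^{i\chi/2},\qquad \zeta=\tfrac{2}{\sqrt5}(1+i).$$

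With $E(\eta)=2\cos\eta+i\sin\eta$, the curves are

$$\Gamma_1(\eta)=E(\eta)-\zeta e^{i\chi/2},\qquad \Gamma_2(\eta)=e^{i\chi}\big[E(\eta+\sigma)-\zeta e^{-i\chi/2}\big].$$

The curve $E$ is the ellipse $Q=1$, where $Q(z)=(\operatorname{Re}z)^2/4+(\operatorname{Im}z)^2$. Direct calculation gives

$$Q(\zeta e^{\pm i\chi/2})=1\pm\tfrac35\sin\chi .$$

One of these two points is inside the ellipse and the other is outside. Both are at distance at least a constant times $|\chi|$ from it, as required. ∎

## 6. From synchronized time scales to the lag synchronization regime

The constants in (14) could depend on the pulse, and $Y_j$ does not see the $T$-periodic part of a signal. The next lemma removes both difficulties.

**Lemma 3.** *Assume (M), and let neither signal be constant on $\Lambda$. Suppose that every pulse with $Y_1\not\equiv0$ and $Y_2\not\equiv0$ satisfies (14) for some constants. Then (5) holds.*

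*Proof. Step 1: a continuous function $y$ on $\Lambda$ that is $T$-periodic along every pulse is constant.* Letting $t\to-\infty$ shows that along each pulse $y$ equals $f(t)=y(\mathbf p(t))$. The translates of $f$ form a compact set and the pulses are dense in $\Lambda$. So $y$ is a translate of $f$ along every trajectory in $\Lambda$. If $f$ were nonconstant, its least period would divide the period of every periodic orbit in $\Lambda$, contrary to (M).

*Step 2: joining two pulses.* Let $\mathbf q,\mathbf q^\circ$ be pulses with difference signals $Y_j,Y_j^\circ$. Let $t_n\to\infty$ in $\Delta+T\mathbb Z$. Follow $\mathbf q(t)$ for $t<t_n/2$ and $\mathbf q^\circ(t-t_n)$ afterwards. The jump is $\delta_n=O(e^{-\kappa t_n/2})$. The shadowing pulse has difference signals

$$Y_j^{(n)}(t)=Y_j(t)+Y_j^\circ(t-t_n)+o(1) \tag{16}$$

uniformly in $t$.

To see this, apply (8) to the Lipschitz function $x_j\circ\Phi^{-T}-x_j$. For $|t|\le3t_n$, the time change differs from the identity by $O(t_n\delta_n)=o(1)$. For $|t|\ge2t_n$, both sides of (16) tend uniformly to zero.

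By Step 1, some pulse has $Y_1\not\equiv0$ and some pulse has $Y_2\not\equiv0$. Joining them gives a pulse with both properties. Call it $\mathbf q$, and let $g,\tau$ be its constants in (14). They are unique, as one sees by taking Fourier transforms.

*Step 3: all pulses have the same constants.* Join $\mathbf q$ to an arbitrary pulse $\mathbf q^\circ$. For large $n$ the hypothesis gives

$$Y_2^{(n)}(t)=g_nY_1^{(n)}(t+\tau_n). \tag{17}$$

Comparing suprema in (16), we see that $|g_n|$ has a finite positive limit.

If $\tau_n\to-\infty$ along a subsequence, the limit of (17) at fixed $t$ gives $Y_2\equiv0$. If $\tau_n\to+\infty$, the limit at fixed $t+\tau_n$ gives $Y_1\equiv0$. Both are impossible, so a subsequence of $(g_n,\tau_n)$ converges. The limit of (17) at fixed $t$ identifies the limiting constants as $(g,\tau)$. The limit at fixed $t-t_n$ then gives

$$Y_2^\circ(t)=g\,Y_1^\circ(t+\tau).$$

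Thus $x_2-g\,x_1\circ\Phi^\tau$ is $T$-periodic along every pulse. By Step 1 it is constant on $\Lambda$. ∎

*Proof of part (a).* Suppose that no $s_*$ exists. Then there is a sequence with $s\to\infty$ and $\Omega_-\le\Omega\le\nu_+s$ for which the required trajectories do not exist. Pass to a subsequence with $\nu\to\nu_0$. If $\nu_0>0$, use (M) to choose $\mathbf p$ with $\nu_0T\notin\pi\mathbb Z$. Now (9) holds. Lemma 2 yields the hypothesis of Lemma 3, and Lemma 3 yields (5), a contradiction.

Next, let $\mathbf r_*$ be the initial point of the trajectory in (6), and let $\mathbf r(t)$ have $\Lambda$ in its forward limit set. Choose $t_n\to\infty$ with $\mathbf r(t_n)\to\mathbf r_*$. By dominated convergence, $W_j(t_n+t)$ tends to the transform along the trajectory of $\mathbf r_*$, uniformly on each interval $0\le t\le t'$. These limits have no zeros, so the phase increments also converge. By (6), the increments of $\phi_1-\phi_2$ can be made arbitrarily large, and (1) fails. ∎

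*Proof of part (b).* Since $m(0)=0$, relation (5) gives $W_2(t)=gW_1(t+\tau)$, as noted in [5]. We must still bound $\phi_1(t+\tau)-\phi_1(t)$, although $W_1$ may come arbitrarily close to zero.

Let $w_{\mathbf r}$ be the transform of $x_1$ along the trajectory starting at $\mathbf r\in\Lambda$. These entire functions depend continuously on $\mathbf r$, uniformly on compact subsets of $\mathbb C$. None is identically zero. Otherwise (3) would confine the Fourier spectrum of a bounded signal to $\{0\}$, making it constant.

Fix $\mathbf r_0$ and a circle $\mathcal C$ that surrounds $[-|\tau|,|\tau|]$ and avoids the zeros of $w_{\mathbf r_0}$. For $\mathbf r$ near $\mathbf r_0$, the function $w_{\mathbf r}$ has a fixed number of zeros $z_k$ inside $\mathcal C$, and

$$\frac{w_{\mathbf r}'(t)}{w_{\mathbf r}(t)}=\sum_k\frac1{t-z_k}+\frac1{2\pi i}\oint_{\mathcal C}\frac{w_{\mathbf r}'(z)}{w_{\mathbf r}(z)}\,\frac{dz}{z-t}.$$

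Each zero contributes at most $\pi$ to the phase increment between $0$ and $\tau$. The contour integral is uniformly bounded for these $\mathbf r$ and $t$. Compactness of $\Lambda$ gives a bound for all $\mathbf r$, which proves (1). ∎

## 7. Generalized synchronization with a wide range of locked scales

We show that no bounded range of scales can replace the unbounded one in the Corollary.

As the drive, take the suspension of the Smale–Williams solenoid, with angular variable $\Theta$ satisfying $\dot\Theta=1$. Multiply its vector field by $1+\varepsilon h$, where $h\ge0$ is smooth, vanishes on the orbit $\mathbf p$, and is positive on another periodic orbit. For all but countably many small $\varepsilon>0$, these two periods are incommensurate, so (M) holds. Add a response:

$$x_1=\cos\Theta,\qquad \dot x_2=-x_2+x_1 .$$

The combined attractor is hyperbolic, and on it $x_2$ is a function of the drive state. This is a GS regime. Every pulse has $\hat Y_2=\hat Y_1/(1+i\omega)$, and some pulse has $Y_1\not\equiv0$. Therefore (5) fails. By the Theorem, at fine resolution this regime has no locked frequency in any prescribed bounded band.

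Now fix a compact set of pairs $(s,\Omega)$ in $(0,\infty)^2$. Since $|\Theta(t+t')-\Theta(t)-t'|\le C\varepsilon|t'|$, we have uniformly on this set

$$W_j(t)=\tfrac12\big[c_j\,m(1)e^{i\Theta(t)}+\bar c_j\,m(-1)e^{-i\Theta(t)}\big]+O(\varepsilon),\qquad c_1=1,\quad c_2=\frac1{1+i}.$$

By (4), $|m(-1)|<m(1)$. For small $\varepsilon$, both phases thus stay within a bounded distance of $\Theta$. Every scale of the chosen set is synchronized, although LS is absent. In particular, $s_*$ must depend on the system.

Condition (M) cannot be omitted. Put $\varepsilon=0$ and take $x_1=\cos\Theta+\varepsilon_1h$ with small $\varepsilon_1>0$, keeping the same response. Some pulse still has $Y_1\not\equiv0$, so (5) fails. At $\nu=1$ the displayed formula holds with error $O(\varepsilon_1)$ uniformly in $\Omega\ge2\pi$, because $\|\psi\|_{L^1}\le2$. This frequency is therefore locked at all these resolutions.

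Finally, consider the wavelet without the zero-mean correction. It changes $W_j$ by at most $e^{-\Omega^2/2}\sup|x_j|$. For $\Omega\ge s^{1/10}$ this is absorbed by the error in (10), so part (a) holds unchanged in that range. In particular, the implication $4\Rightarrow1$ holds for the exact wavelet of [5]. At fixed $\Omega$ the correction is necessary. Without it, adding a large constant to both signals would keep $W_1,W_2$ in a half-plane and lock all scales of any pair.

## 8. Two coupled Rössler systems

Consider the mutually coupled oscillators studied in [5]:

$$\begin{aligned}
\dot x_{1,2}&=-\varpi_{1,2}y_{1,2}-z_{1,2}+\varepsilon(x_{2,1}-x_{1,2}),\\
\dot y_{1,2}&=\varpi_{1,2}x_{1,2}+ay_{1,2}+\varepsilon'(y_{2,1}-y_{1,2}),\\
\dot z_{1,2}&=p+z_{1,2}(x_{1,2}-c).
\end{aligned}$$

Here $\varepsilon\ne0$, the coefficient $\varepsilon'$ is $0$ or $\varepsilon$, and $\varpi_1^2\ne\varpi_2^2$. Suppose that the attractor contains a set $\Lambda$ satisfying (M), on which none of $x_1,x_2,z_1,z_2$ is constant. We show that the pairs $(x_1,x_2)$ and $(z_1,z_2)$ cannot both be lag synchronized on $\Lambda$, even with different constants.

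Let $X_j,Z_j$ be the Fourier transforms of the differences (7) for $x_j,z_j$, along a pulse with $X_1\not\equiv0$. Put $A=i\omega-a+\varepsilon'$. Eliminating $y_1,y_2$ from the four linear equations gives, for large real $\omega$,

$$Z_1=R_1X_1+SX_2,\qquad Z_2=SX_1+R_2X_2,$$

where

$$R_j=-i\omega-\varepsilon-\frac{\varpi_j^2A}{A^2-\varepsilon'^2},\qquad S=\varepsilon-\frac{\varepsilon'\varpi_1\varpi_2}{A^2-\varepsilon'^2}.$$

Lag synchronization of both pairs would give $X_2=E_xX_1$ and $Z_2=E_zZ_1$, with $E_x,E_z$ of the form $ge^{i\tau\omega}$. Since the zeros of $X_1$ are isolated,

$$S+R_2E_x=E_z(R_1+SE_x).$$

Dividing by $\omega$ shows that $E_x-E_z\to0$ as $\omega\to\infty$, which forces $E_x=E_z$. Consequently,

$$S(1-E_x^2)=(R_1-R_2)E_x\to0 .$$

Since $S\to\varepsilon\ne0$, we get $E_x^2\equiv1$ and then $R_1=R_2$. This contradicts $\varpi_1^2\ne\varpi_2^2$.

Part (a) therefore applies to at least one of the two pairs. For that pair, the synchronized scales of a trajectory dense in the attractor form a bounded set, however strong the coupling. Under the stated assumption on the attractor, which we have not verified for particular parameters, the locking of all scales reported in [5] at $\varepsilon=0.25$ cannot hold exactly for the full state vectors.

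## 9. Conclusion

For a mixing chaotic set, locking of all time scales implies lag synchronization up to a gain and an offset. This proves the criterion proposed numerically in [5,6]. The same conclusion follows from any unbounded set of locked scales, or from a single frequency locked at arbitrarily fine resolution.

The intermediate picture, in which some scales are locked and others are not, is a property of the signals together with the wavelet. In any bounded frequency band, the measure $\rho$ takes only the values $0$ and $1$ when the resolution is fine enough. In this sense time scale synchronization distinguishes LS from every other regime, while treating PS and GS without LS alike.

These statements concern condition (1) over infinite time. The proof gives no practical estimate of $s_*$ or of how often a typical trajectory slips, so a finite record may show locking on scales excluded by the Theorem. Estimating the slip rate remains open.

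## References

[1] L.M. Pecora, T.L. Carroll, Phys. Rev. Lett. 64 (1990) 821.

[2] M.G. Rosenblum, A.S. Pikovsky, J. Kurths, Phys. Rev. Lett. 78 (1997) 4193.

[3] N.F. Rulkov, M.M. Sushchik, L.S. Tsimring, H.D.I. Abarbanel, Phys. Rev. E 51 (1995) 980.

[4] M.G. Rosenblum, A.S. Pikovsky, J. Kurths, Phys. Rev. Lett. 76 (1996) 1804.

[5] A.E. Hramov, A.A. Koronovskii, Time scale synchronization of chaotic oscillators, Physica D 206 (2005) 252.

[6] A.E. Hramov, A.A. Koronovskii, An approach to chaotic synchronization, Chaos 14 (2004) 603.

[7] A.E. Hramov, A.A. Koronovskii, M.K. Kurovskaya, O.I. Moskalenko, Phys. Rev. E 71 (2005) 056204.

[8] A.A. Koronovskii, M.K. Kurovskaya, A.E. Hramov, On the relation between phase synchronization of chaotic oscillators and time scale synchronization (in Russian), Pis'ma Zh. Tekh. Fiz. 31, no. 19 (2005).

[9] M.O. Zhuravlev et al., Ring intermittency near the boundary of the synchronous time scales of chaotic oscillators, Phys. Rev. E 83 (2011) 027201.

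[10] E.B. Postnikov, Wavelet phase synchronization and chaoticity, Phys. Rev. E 80 (2009) 057201.

[11] S. Hayes, C. Grebogi, E. Ott, Communicating with chaos, Phys. Rev. Lett. 70 (1993) 3031.

[12] I. Daubechies, R. DeVore, Ann. of Math. 158 (2003) 679.

[13] C.S. Güntürk, One-bit sigma-delta quantization with exponential accuracy, Comm. Pure Appl. Math. 56 (2003) 1608.

[14] A. Pikovsky, M. Zaks, M. Rosenblum, G. Osipov, J. Kurths, Phase synchronization of chaotic oscillations in terms of periodic orbits, Chaos 7 (1997) 680.

[15] T. Fisher, B. Hasselblatt, Hyperbolic Flows, European Mathematical Society, 2019.

[16] S.Yu. Pilyugin, Shadowing in Dynamical Systems, Lecture Notes in Mathematics 1706, Springer, 1999.
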